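# Recovery of a Network from Cascades with an Unknown Delay Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of a graph from the infection times of independent spreading processes. The graph has $n$ vertices and maximum degree at most $\Delta$, and the transmission delays follow an arbitrary, unknown, continuous distribution $F$. We give a polynomial-time estimator that, from $\mathrm{poly}(\Delta/\pi)\log n$ cascades, reports no false edge and finds every edge that transmits with probability at least $\pi$. The bound is uniform over $F$ and requires no incoherence or correlation-decay condition. As a consequence, we determine for every continuous $F$ the number of cascades needed to recover connected bounded-degree graphs from uniform sources. It is $\Theta(\log n)$ if the right endpoint of the support of $F$ exceeds twice the left endpoint, and $\Theta(n\log n)$ otherwise. For Gamma and Weibull delays of shape $k\ge1$, we show that $\Delta^{3-1/k}\log n$ cascades suffice up to powers of $\log\Delta$, whereas Pareto delays require $e^{\Theta(\Delta)}\log n$.

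## 1 Introduction

When a disease or a piece of news spreads through a population, one can often record when each individual was reached, but rarely by whom. The list of these times is called a *cascade*, and the network inference problem is to reconstruct the contact graph from several cascades. In the standard continuous-time model (Gomez-Rodriguez et al., 2010), each edge carries an independent random delay, and the infection times are the shortest-path distances from a random source.

Abrahao et al. (2013) studied how many cascades this task requires on a graph with $n$ vertices and maximum degree $\Delta$. For uniform sources and any delay distribution, they observed that the first two infections of $O(n\Delta\log n)$ cascades reveal the graph. For *exponential* delays and cascades that reach every vertex, they reduced this to $O(\Delta^9\log^2\Delta\log n)$ by comparing the likelihoods of all candidate neighborhoods.

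Exponential delays are a restrictive assumption. Transmission times are commonly modeled by Gamma, Weibull, lognormal or power-law distributions, and the true law is seldom known. For known parametric families, Daneshmand et al. (2014) obtain $O(\Delta^3\log n)$ cascades, but they assume eigenvalue and incoherence conditions that involve the unknown graph. Du et al. (2012) fit the delay law nonparametrically, without a recovery guarantee. Ji et al. (2017) treat trees under limited knowledge of the law, and general graphs heuristically. The guarantees for discrete-time cascades assume correlation decay (Netrapalli and Sanghavi, 2012) or restricted eigenvalues (Pouget-Abadie and Horel, 2015). To our knowledge, it has remained open which delay distributions allow every connected bounded-degree graph to be recovered from $O(\log n)$ cascades, even when the distribution is known.

We answer this question for all continuous distributions, with an estimator that is not given the distribution. Our main theorem says that an edge can be found as soon as the cascades use it with non-negligible probability. The delay law need not have a density or moments, and its support need not contain the origin.

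To test a pair $(u,v)$, we ask whether the infections of $v$ can be explained without any short-lag influence of $u$. This is a linear program. When $uv$ is an edge, we rule out every such explanation by comparing the cascade with a copy in which the infection of $u$ is postponed. In a short time window, the direct effect of $u$ on $v$ needs one short delay, whereas any imitation of it through another vertex needs at least two.

Several ingredients have earlier sources. The fitted model is an additive hazard model in the sense of Aalen (1980), and the constraints on its residuals follow the Dantzig selector of Candès and Tao (2007). Correlating the residuals of two processes is the principle behind the local independence test of Christgau et al. (2023). Short windows around an event are used by Mossel and Sridhar (2024) to find high-degree vertices in Markovian cascades, and by Mossel and Sridhar (2026) to learn Hawkes networks without estimating the kernels. The new step is a lower bound on the resulting signal that holds for every graph and every delay law.

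Section 2 states the model, the results and the algorithm. Section 3 describes the effect of postponing one infection. Section 4 analyzes the linear program, and Section 5 derives the three theorems. The longer proofs for Section 3 are in Section 6, and three technical estimates are in the Appendix.

**Notations.** We write $N(v)$ for the neighborhood of $v$, $G-v$ for the graph with $v$ deleted, and $s\wedge t=\min\{s,t\}$. Logarithms are natural. The letter $C$ denotes an absolute constant that may change between occurrences.

## 2 Definitions and Main Results

### 2.1 Graph and cascade model

Let $G=(V,E)$ be an undirected graph on $n$ vertices with maximum degree at most $\Delta$, where $2\le\Delta\le n$. Let $F:\mathbb R\to[0,1]$ be continuous and nondecreasing, with $F(0)=0$. We allow $F(\infty)<1$, in which case a delay is infinite with probability $1-F(\infty)$. The cumulative hazard is
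$$H:=-\log(1-F).$$
It vanishes on $(-\infty,0]$, and $F\le H\le 2F$ wherever $F\le1/2$.

To generate a cascade, draw a source $o$ from an arbitrary distribution on $V$. Independently, give the edges i.i.d. delays $\omega_e$ with distribution function $F$. The infection time $T_v\in[0,\infty]$ is the weighted distance from $o$ to $v$. We observe independent copies of $(T_v)_{v\in V}$ and nothing else.

Finite shortest paths are almost surely unique. We say that $u$ *infects* $v$ if the shortest path to $v$ ends with the edge from $u$ to $v$, and we denote the probability of this event by $\pi_{u\to v}$. The *transmission probability* of an edge $e=uv$ is
$$\pi_e:=\pi_{u\to v}+\pi_{v\to u}.$$

### 2.2 Main results

Our estimator is Algorithm 1 below. It runs in polynomial time and has two tuning rules, A and B.

**Theorem 1 (Recovery under an unknown delay distribution).** *Suppose that $G$ has no isolated vertex. Let $\pi\in(0,1]$ and $m\ge C\Delta^{18}\pi^{-7}\log n$. Given $\Delta$, $\pi$ and $2m$ cascades, Algorithm 1 with rule A returns a set $\widehat E$ such that, with probability at least $1-1/n$,*
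$$\{e\in E:\pi_e\ge\pi\}\subseteq\widehat E\subseteq E .$$

The constant depends neither on $F$ nor on the source distribution. We have not optimized the exponents. A polynomial dependence on $1/\pi$ is necessary: deleting $e$ changes a cascade only if $e$ transmits, so distinguishing $G$ from $G-e$ takes $\Omega(1/\pi_e)$ cascades.

For the next result, assume that $F(\infty)=1$ and that the source is uniform. Let $m^\star$ be the least number of cascades from which some estimator, which may know $F$, recovers every connected graph with $n$ vertices and maximum degree at most $\Delta$ with probability at least $2/3$. Let $t_-$ and $t_+\le\infty$ be the endpoints of the support of $F$.

**Theorem 2 (Classification of delay distributions).** *Fix $F$ and $\Delta\ge3$, and let $n\to\infty$.*

1. *If $t_+\le2t_-$, then $m^\star=\Theta(n\log n)$.*
2. *If $t_+>2t_-$, then $c_\Delta\log n\le m^\star\le C_\Delta\log n$ for positive constants depending on $F$ and $\Delta$. As $\Delta\to\infty$, one can take $C_\Delta=e^{o(\Delta)}$ if $t_-=0$, and both constants of order $e^{\Theta(\Delta)}$ if $t_->0$.*

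Thus logarithmically many cascades suffice exactly when a path of two edges can be faster than a single edge. The upper bound in part 2 holds for every source distribution. Pareto delays have $t_->0$ and $t_+=\infty$, so they force an exponential dependence on the degree.

The dependence on $\Delta$ is much smaller than in Theorem 1 when the lower tail of $F$ is regular. Let $K\ge1$ and $h\le1$ satisfy
$$H(2t)\le K H(t)+\frac1{8\Delta}\quad\text{whenever }H(t)\le\frac1K,\qquad\qquad \sup_t\,\bigl(F(t+Q_\Delta)-F(t)\bigr)\le h,\tag{1}$$
where $Q_\Delta:=\min\{t:F(t)=1/\Delta\}$. Necessarily $h\ge1/\Delta$.

**Theorem 3 (Exact recovery under a doubling condition).** *Suppose that $G$ is connected, $F(\infty)=1$, and (1) holds. Let*
$$m\ge C K^6\Delta^3h\,\log^4(2K\Delta)\,\log(Kn).$$
*Given $\Delta$, $K$, $h$ and $2m$ cascades, Algorithm 1 with rule B returns $E$ with probability at least $1-1/n$.*

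If $F$ has a bounded density and $F(t)\asymp t^k$ as $t\to0$, then $K=O(1)$ and $h=O(\Delta^{-1/k})$. Hence $O(\Delta^{3-1/k}\log^4\Delta\log n)$ cascades suffice. This covers Gamma and Weibull delays of shape $k\ge1$, including Rayleigh delays. For $k=1$, which includes exponential delays, the exponent is $2$. It cannot be lowered in general, since Abrahao et al. (2013) show that exponential delays require $\Omega(\Delta^2/\log^2\Delta)$ cascades when $n=\Delta+1$.

Gomez-Rodriguez et al. (2014) asked whether actively chosen sources can achieve $o(\Delta^3\log n)$. For these laws, Theorem 3 achieves it with no control over the sources. Their question also allows edge-dependent parameters, which we do not treat.

### 2.3 Overview of the proof of Theorem 1

#### 2.3.1 Observed and predicted infections

Fix an ordered pair $(u,v)$ of distinct vertices. A *model* for $v$ is a family $g=(g_w)_{w\ne v}$ of finite nonnegative measures on $(0,\infty)$. The measure $g_w(dr)$ represents the hazard that $w$ exerts on $v$ at lag $r$. For a time window $(s,s+y]$, define
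$$\mathrm{obs}_y(s):=\mathbf 1\{s<T_v\le s+y\},\qquad \chi_{w,r,y}(s):=\mathbf 1\{s<T_w+r\le (s+y)\wedge T_v\},$$
$$\mathrm{pred}^g_y(s):=\sum_{w\neq v}\int\chi_{w,r,y}(s)\,g_w(dr).$$
All three are set to zero at $s=\infty$. We open windows at the random times
$$\sigma_{x,z}:=\begin{cases}T_x+z&\text{if }T_x+z\le T_u,\\ \infty&\text{otherwise,}\end{cases}\qquad x\in V,\ z\ge0 .$$
In particular, $\sigma_{u,0}=T_u$.

Split the cascades into two batches of size $m$. Let $\mathcal R$ be the set of all finite positive differences $T_w-T_x$ within cascades of the first batch. Let $\widehat{\mathbb E}$ denote the average over the second batch.

The program depends on parameters $b,\gamma\in(0,1/(2\Delta)]$ and $h\in[1/\Delta,1]$. Set
$$\varepsilon:=\frac{c_0\gamma}{\sqrt{\Delta h\log^3(1/\gamma)}},\qquad L:=3\log(1/\varepsilon),\qquad B:=6\sqrt{\Delta hL^3}.$$
Since $L\le(9+3\log(1/c_0))\log(1/\gamma)$, a sufficiently small absolute constant $c_0$ gives
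$$\varepsilon\le c_0/\Delta,\qquad L\ge2,\qquad 12\,\varepsilon B\le\gamma. \tag{2}$$

For $Q>0$, let $\beta_{uv}(Q)$ be the minimum of $g_u((0,Q])$ over all models supported on $\mathcal R$ that satisfy
$$\Bigl|\sqrt{\widehat{\mathbb E}\,\mathrm{pred}^g_y(\sigma_{x,z})}-\sqrt{\widehat{\mathbb E}\,\mathrm{obs}_y(\sigma_{x,z})}\Bigr|\le3\varepsilon\qquad(x\in V,\ z\ge0,\ 0<y\le Q),\tag{C1}$$
$$g_w((0,Q])\le b\qquad(w\ne v),\tag{C2}$$
$$\sum_{w\ne v}\int\Bigl(\sqrt{\widehat{\mathbb E}\,\chi_{w,r,Q}(T_u)}+\varepsilon\Bigr)\,g_w(dr)\le B.\tag{C3}$$
If no model satisfies them, set $\beta_{uv}(Q)=\infty$.

This is a linear program of polynomial size. It has at most $n^3m$ variables, and (C1) confines a linear function of $g$ to an interval. That constraint depends on $z$ and $z+y$ only through their positions among the numbers $T_w-T_x+r$ from the second batch, with $w\in V$ and $r\in\mathcal R\cup\{0\}$. We count additions and comparisons of infection times as unit operations. The square roots can be rounded to precision $\varepsilon^2$, in the direction that relaxes the constraints, within the slack of the proofs below.

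#### 2.3.2 Choice of the window length

For short windows, we show that $\beta_{uv}(Q)=0$ on non-edges, because a discretization of the true hazard is feasible. On an edge, we combine the constraints (C1) with weights given by the true hazard of $u$. These weights are unknown, but they appear only in the analysis. The combination measures the effect of postponing the infection of $u$, and it forces $\beta_{uv}(Q)>0$ if the window is not too short.

The algorithm selects $Q$ from the data. Let $\tau:=\min_{w\ne o}T_w$ be the time of the first transmission in a cascade.

> **Algorithm 1: Estimation of the edge set**
>
> **Input:** $2m$ cascades, $\Delta$, and either $\pi$ (rule A) or $K,h$ (rule B).
>
> 1. *Rule A.* Set $b=10^{-5}\pi\Delta^{-3}$, $\gamma=10^{-4}\pi b^2\Delta^{-2}$ and $h=1$. Let $\widehat Q$ be the $\lceil mb/4\rceil$-th smallest value of $\tau$ in the first batch.
>
>    *Rule B.* Set $b=1/(48K\Delta)$, $\vartheta=b/(200K)$ and $\gamma=\vartheta/(100K)$. Let $\widehat Q$ be the smallest $Q\in\mathcal R$ with $\max_{u\ne v}\beta_{uv}(Q)\ge\vartheta$, or $\infty$ if there is none.
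> 2. If $\widehat Q=\infty$, return $\widehat E=\varnothing$.
> 3. Return $\widehat E=\{uv:\max\{\beta_{uv}(\widehat Q),\beta_{vu}(\widehat Q)\}>0\}$.

## 3 The Cascade with and without a Postponed Infection

Except in Section 5.3, we give the two orientations of each edge independent delays $\omega_{xw}$ and $\omega_{wx}$. This preserves the joint law of the infection times and of who infects whom, because Dijkstra's algorithm reads an edge only from the endpoint reached first.

### 3.1 Exposure of a vertex

The *exposure* of $v$ up to time $t$ is
$$A_v(t):=\sum_{x\in N(v)}H\bigl((t\wedge T_v)-T_x\bigr).$$
Here and below, vertices that are never reached contribute zero. We identify $A_v$ with the measure that has this distribution function.

**Lemma 4.** *The variable $A_v(\infty)$ is stochastically dominated by $\mathrm{Exp}(1)$. Moreover, for all $x\in V$, $z\ge0$ and $y>0$,*
$$\mathbb E\,\mathrm{obs}_y(\sigma_{x,z})=\mathbb E\,A_v\bigl((\sigma_{x,z},\sigma_{x,z}+y]\bigr).$$

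*Proof.* All quantities vanish if $o=v$, so condition on a source $o\neq v$. Let $Y_w$ be the distance from $o$ to $w$ in $G-v$, and put $\Lambda(t):=\sum_{w\in N(v)}H(t-Y_w)$. Since $T_v=\min_{w\in N(v)}(Y_w+\omega_{wv})$, we have
$$\mathbb P(T_v>t\mid Y)=e^{-\Lambda(t)},\qquad T_w\wedge T_v=Y_w\wedge T_v\ \ (w\ne v),\qquad A_v(t)=\Lambda(t\wedge T_v).\tag{3}$$
As $\Lambda$ is continuous, $\Lambda(T_v)$ has the conditional law of $\mathrm{Exp}(1)\wedge\Lambda(\infty)$. This proves the first claim.

If $s$ is a function of $Y$, then $\mathrm{obs}_y(s)$ and $A_v((s,s+y])$ both have conditional mean $e^{-\Lambda(s)}-e^{-\Lambda(s+y)}$. Both vanish when $s\ge T_v$, which settles the case $x=v$. For $x\ne v$, define $\sigma^Y$ like $\sigma_{x,z}$ with $Y$ in place of $T$. By (3), the two times coincide whenever one of them is smaller than $T_v$. We may therefore replace $\sigma_{x,z}$ by $\sigma^Y$. ∎

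### 3.2 Effect of postponing an infection

For a bounded function $\Psi(s)$ of a time $s$ and of the cascade, with $\Psi(\infty)=0$, define
$$I_u(\Psi):=\Psi(T_u)-\int\Psi(s)\,A_u(ds).$$

Fix an edge $uv$. From now on, $Y_w$ is the distance from $o$ to $w$ in $G-u$, with $Y\equiv\infty$ if $o=u$. We set
$$\Lambda(t):=\sum_{x\in N(u)}H(t-Y_x),\qquad S:=T_u .$$
On $\{S<\infty\}$, draw a postponed time $S'$ whose law, given the source and all delays, is
$$\mathbb P(S'>t)=e^{\Lambda(S)-\Lambda(t)},\qquad t\ge S .$$
Let $\delta:=S'-S$ be the length of the postponement. Let $\Theta:=Y_v-S$ be the time left before $v$ is reached by a route avoiding $u$. On $\{S=\infty\}$, set $\delta=\Theta=0$.

Given $Q>0$, put $q:=F(Q)$ and
$$\Gamma_{uv}(y):=\mathbb E\bigl[(F(y)-F(y-\delta))\mathbf 1\{\Theta>y\}\bigr],\qquad \Gamma^*_{uv}:=\sup_{0<y\le Q}\Gamma_{uv}(y),$$
$$\kappa:=\sup_{t\le Q\wedge\Theta}\bigl(F(t)-F(t-\delta)\bigr)\le q .$$
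The next proposition shows that $\Gamma_{uv}$ bounds the direct effect of $u$ on $v$ from below, and that $\kappa$ controls the effects through other vertices.

**Proposition 5 (Direct and indirect effects).** *Let $uv\in E$, $q\le1/(2\Delta)$ and $0<y\le Q$.*

1. *We have $\mathbb E\,I_u(\mathrm{obs}_y)\ge\Gamma_{uv}(y)/2$.*
2. *There are numbers $\lambda_w\ge0$, with $\lambda_u=1$ and $\sum_{w\ne u}\lambda_w\le\Delta\,\mathbb E\kappa+2\Delta^2q^2$, such that*
$$\mathbb E\,I_u(\chi_{w,r,y})\le\lambda_w\mathbf 1\{r\le Q\}\qquad\text{for all }w\ne v,\ r>0.$$

**Lemma 6 (Size of the direct effect).** *Let $uv\in E$.*

1. *We have $(\mathbb E\kappa)^2\le2q\,\Gamma^*_{uv}$.*
2. *If $\pi_{u\to v}\ge\pi/2$ and $H(Q)\le\pi/(8\Delta)$, then $\Gamma_{uv}(Q)\ge\pi q^2/32$.*
3. *If $G$ is connected, $F(\infty)=1$, (1) holds and $H(Q)\le1/(8K\Delta)$, then $\Gamma_{uv}(Q)+\Gamma_{vu}(Q)\ge q/(3K)$.*

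Both results are proved in Section 6.

## 4 Detection of an Edge

### 4.1 Discretization and concentration

Throughout this section, we assume that
$$m\ge C\Delta h\,\gamma^{-2}\log^4(1/\gamma)\log(n/\gamma).\tag{4}$$
Thus $m$ is at least a large constant times $L\varepsilon^{-2}\log(n/\varepsilon)$.

For $r\ge 0$, define
$$\widetilde H(r):=\max\{H(\rho)\wedge L:\ \rho\in\mathcal R\cup\{0\},\ \rho\le r\},$$
and let $\widetilde H(r)=0$ for $r<0$. This step function jumps only on $\mathcal R$, and $\widetilde H\le H\wedge L$. Define $\widetilde A_v$ and $\widetilde I_u$ like $A_v$ and $I_u$, with $\widetilde H$ in place of $H$. Then
$$\widetilde I_u(\Psi)=\Psi(\sigma_{u,0})-\sum_{x\in N(u)}\int\Psi(\sigma_{x,z})\,d\widetilde H(z).\tag{5}$$
The discretization error is measured by
$$\zeta_{xv}:=\sup_{r\le T_v-T_x}(H-\widetilde H)(r),\qquad\zeta_v:=\sum_{x\in N(v)}\zeta_{xv}.$$
Since $0\le A_v(t)-\widetilde A_v(t)\le\zeta_v$ for all $t$, every bounded interval $J$ satisfies
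$$|A_v(J)-\widetilde A_v(J)|\le\zeta_v.\tag{6}$$
Below, $\mathbb E$ and $\mathbb P$ refer to a fresh cascade, with $\mathcal R$ and $Q$ held fixed.

**Lemma 7 (Discretization).** *With probability at least $1-1/(4n)$ over the first batch, $\mathbb E\zeta_v\le\varepsilon^2$ for every $v$.*

Call $Q$ *admissible* if $H(Q)\le b$ and $\sup_t(F(t+Q)-F(t))\le h$.

**Lemma 8 (Total weight of the windows).** *On the event of Lemma 7, for all $u\ne v$ and all admissible $Q$,*
$$\sum_{x\in N(u)}\int\bigl(\sqrt{p_x(z)}+3\varepsilon\bigr)\,d\widetilde H(z)\le B,$$
*where $p_x(z):=\mathbb P\bigl(T_x<\infty,\ T_x+z\le T_u,\ |T_x+z-T_v|\le Q\bigr)$.*

Let $\mathcal F$ be the class of functions of a cascade of the form
$$f=\mathbf 1\{T_x<\infty,\ T_x+z_0\le T_{x'}\}\;\mu(T_x+J).$$
Here $x,x'\in V$, $z_0\in\mathbb R$, $J$ is a bounded half-open interval, and $\mu$ is either $\widetilde A_w$ or the unit mass at $T_w$, for some $w\in V$.

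**Lemma 9 (Uniform concentration).** *With probability at least $1-1/(4n)$, we have $\bigl|\sqrt{\widehat{\mathbb E}f}-\sqrt{\mathbb Ef}\bigr|\le\varepsilon$ for all $f\in\mathcal F$. In particular,*
$$|\widehat{\mathbb E}f-\mathbb Ef|\le2\varepsilon\sqrt{\widehat{\mathbb E}f\wedge\mathbb Ef}+\varepsilon^2.\tag{7}$$

These three lemmas are proved in the Appendix.

### 4.2 Value of the linear program

**Proposition 10.** *Under (4), with probability at least $1-1/(2n)$, the following hold for all admissible $Q$ and all $u\ne v$.*

1. *We have $\beta_{uv}(Q)\le H(Q)\,\mathbf 1\{uv\in E\}$.*
2. *If $uv\in E$, then*
$$\beta_{uv}(Q)\ge\tfrac12\Gamma^*_{uv}-b\bigl(\Delta\,\mathbb E\kappa+2\Delta^2q^2\bigr)-\gamma .$$

*Proof.* We work on the events of Lemmas 7 and 9, which do not involve $Q$.

*(1) Upper bound.* Let $g_w=d\widetilde H$ for $w\in N(v)$, and let $g_w=0$ otherwise. It suffices to show that $g$ is feasible.

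We have $\mathrm{pred}^g_y(s)=\widetilde A_v((s,s+y])$, so both functions in (C1) belong to $\mathcal F$. By Lemma 4 and (6), their expectations differ by at most $\varepsilon^2$. The square roots of these expectations therefore differ by at most $\varepsilon$, and Lemma 9 gives (C1).

Constraint (C2) holds because $\widetilde H(Q)\le H(Q)\le b$. For (C3), note that
$$\chi_{w,r,y}(s)=\mathbf 1\{T_w+r\le T_v\}\,\mathbf 1\{s\in T_w+[r-y,r)\}.\tag{8}$$
Hence $\chi_{w,r,Q}(T_u)\in\mathcal F$. Constraint (C3) now follows from Lemma 9 and from Lemma 8 with $u$ and $v$ exchanged.

*(2) Lower bound.* Let $g$ be any feasible model and let $0<y\le Q$. We estimate
$$W:=\widehat{\mathbb E}\,\widetilde I_u(\mathrm{obs}_y-\mathrm{pred}^g_y)$$
from both sides.

By (C1), $\widehat{\mathbb E}(\mathrm{obs}_y-\mathrm{pred}^g_y)(\sigma_{u,0})\le6\varepsilon$. By (C1) and Lemma 9,
$$\widehat{\mathbb E}(\mathrm{pred}^g_y-\mathrm{obs}_y)(\sigma_{x,z})\le6\varepsilon\sqrt{\widehat{\mathbb E}\,\mathrm{obs}_y(\sigma_{x,z})}+9\varepsilon^2\le6\varepsilon\bigl(\sqrt{p_x(z)}+3\varepsilon\bigr).$$
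Thus (5) and Lemma 8 give
$$W\le6\varepsilon+6\varepsilon B.\tag{9}$$

For the other side, observe that $\mathrm{obs}_y(s)=\mathbf 1\{s\in T_v+[-y,0)\}$. So $\widetilde I_u(\mathrm{obs}_y)$ is the difference of two members of $\mathcal F$, each with mean at most $1$. By (6), (7) and Proposition 5(1),
$$\widehat{\mathbb E}\,\widetilde I_u(\mathrm{obs}_y)\ge\tfrac12\Gamma_{uv}(y)-7\varepsilon.\tag{10}$$

By (8), $\widetilde I_u(\chi_{w,r,y})=f_1-f_2$ with $f_1,f_2\in\mathcal F$ and $f_1=\chi_{w,r,y}(T_u)\le\chi_{w,r,Q}(T_u)$. We claim that
$$\widehat{\mathbb E}\,\widetilde I_u(\chi_{w,r,y})\le\lambda_w\mathbf 1\{r\le Q\}+4\varepsilon\Bigl(\sqrt{\widehat{\mathbb E}f_1}+\varepsilon\Bigr).\tag{11}$$
This is trivial if $\widehat{\mathbb E}f_2\ge\widehat{\mathbb E}f_1$. Otherwise, (7) bounds the sampling error of each of $f_1,f_2$ by $2\varepsilon(\widehat{\mathbb E}f_1)^{1/2}+\varepsilon^2$. Replacing $\widetilde I_u$ by $I_u$ costs at most $\varepsilon^2$ in expectation, by (6). Proposition 5(2) then gives (11).

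Integrate (11) against $g_w(dr)$, sum over $w$, and use (C2) and (C3). Together with (10), this yields
$$W\ge\tfrac12\Gamma_{uv}(y)-7\varepsilon-g_u((0,Q])-b\bigl(\Delta\,\mathbb E\kappa+2\Delta^2q^2\bigr)-4\varepsilon B .$$
By (2), $13\varepsilon+10\varepsilon B\le\gamma$. Comparing with (9) and taking the supremum over $y$ proves the claim. ∎

## 5 Recovery of the Graph

### 5.1 Proof of Theorem 1

With rule A, $\gamma$ is a constant multiple of $\pi^3\Delta^{-8}$. The right-hand side of (4) is therefore at most $C\Delta^{17}\pi^{-6}\log^5(2\Delta/\pi)\log n$, and (4) holds.

The source has between $1$ and $\Delta$ neighbors, so $F(t)\le\mathbb P(\tau\le t)\le\Delta F(t)$. By the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990), the empirical distribution function of $\tau$ is uniformly within $b/8$ of the true one, except with probability $2e^{-mb^2/32}\le1/(2n)$. Assume this event and that of Proposition 10.

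If $\widehat Q=\infty$, then $\pi_e\le F(\infty)\le3b/8<\pi$ for every edge, and the empty set is a correct output. Otherwise, $q=F(\widehat Q)$ satisfies
$$\frac b{8\Delta}\le q\le\frac{3b}8 .$$
Hence $\widehat Q$ is admissible, and Proposition 10(1) gives $\widehat E\subseteq E$.

Now let $\pi_e\ge\pi$, and orient $e=uv$ so that $\pi_{u\to v}\ge\pi/2$. Lemma 6(2) gives $\Gamma^*:=\Gamma^*_{uv}\ge\pi q^2/32$. By Lemma 6(1) and the choice of $b$,
$$\frac{b\Delta\,\mathbb E\kappa}{\Gamma^*}\le b\Delta\sqrt{\frac{2q}{\Gamma^*}}\le\frac{8b\Delta}{\sqrt{\pi q}}\le8\sqrt{\frac{8b\Delta^3}{\pi}}\le\frac18,\qquad \frac{2b\Delta^2q^2}{\Gamma^*}\le\frac{64b\Delta^2}{\pi}\le\frac18 .$$
Proposition 10(2) therefore gives
$$\beta_{uv}(\widehat Q)\ge\frac{\Gamma^*}4-\gamma\ge\frac{\pi b^2}{8192\,\Delta^2}-\gamma>0,$$
so $e\in\widehat E$. ∎

### 5.2 Proof of Theorem 3

With rule B, $\gamma$ is a constant multiple of $1/(K^3\Delta)$, so (4) holds. Assume the event of Proposition 10.

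Every $Q$ with $H(Q)\le b$ is smaller than $Q_\Delta$, and is thus admissible. For such a $Q$, Lemma 6(3) shows that each edge has an orientation with $\Gamma^*_{uv}\ge q/(6K)$. Also,
$$b(\Delta\,\mathbb E\kappa+2\Delta^2q^2)\le2b\Delta q=\frac q{24K}.$$
Proposition 10(2) then gives
$$\max\{\beta_{uv}(Q),\beta_{vu}(Q)\}\ge\frac{H(Q)}{48K}-\gamma\qquad\text{for all }uv\in E.\tag{12}$$

Given the source, $H(\tau)$ is exponential with rate $\deg(o)$. It lies in $[b/2,b]$ with probability at least $(b/2)e^{-\Delta b}\ge b/4$. Except with probability $e^{-mb/4}\le1/(2n)$, some $Q_0\in\mathcal R$ therefore satisfies $b/2\le H(Q_0)\le b$.

At $Q_0$, the right-hand side of (12) exceeds $\vartheta$. Hence $\widehat Q\le Q_0$, and $\widehat Q$ is admissible. Proposition 10(1) now gives both $\widehat E\subseteq E$ and $H(\widehat Q)\ge\vartheta$. The right-hand side of (12) is then positive at $\widehat Q$, so $E\subseteq\widehat E$. ∎

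### 5.3 Proof of Theorem 2

In this subsection, each undirected edge has a single delay.

*Upper bound in part 1.* This is the First-Edge argument of Abrahao et al. (2013). The first two infected vertices are adjacent, and each edge appears in this way with probability at least $1/(n\Delta)$. So $\lceil3n\Delta\log n\rceil$ cascades reveal every edge with probability at least $1-1/n$.

*Upper bound in part 2.* Choose $y\in(t_-,t_+/2)$, so that $F(y)>0$ and $F(2y)<1$. We claim that every edge $e=uv$ of a connected graph satisfies
$$\pi_e\ge F(y)^2\,(1-F(2y))^\Delta.\tag{13}$$
If $o=u$, then $u$ infects $v$ whenever $\omega_{uv}\le y$ and all other edges at $v$ have delays larger than $2y$. The case $o=v$ is symmetric.

Otherwise, condition on the distances $Z$ from $o$ in $G-\{u,v\}$. Among the vertices of this graph adjacent to $u$ or $v$, let $x$ minimize $Z_x$, and say that $x\in N(u)$. Then $Z_x<\infty$, and none of these vertices is infected before time $Z_x$. Suppose that $\omega_{xu},\omega_{uv}\le y$ and that all other edges at $v$ have delays larger than $2y$. Then $T_v\le Z_x+2y$, and only $u$ can infect $v$ this early. This proves (13).

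Theorem 1 now gives the upper bound with $C_\Delta=e^{O(\Delta)}$. If $t_-=0$, then $F(2y)$ can be made arbitrarily small, which gives $C_\Delta=e^{o(\Delta)}$.

*Lower bounds.* A *gadget* is a connected rooted graph on $s$ vertices together with one optional extra edge $e$. Let $\theta$ be the probability that adding $e$ changes some weighted distance from the root.

Take $k=\lfloor n/(s+1)\rfloor$ copies of a gadget, arrange the remaining vertices in a path, and join each root to a different vertex of the path. Include each optional edge according to an independent fair coin. In every cascade, sample delays for all optional edges, whether or not they are present.

Call a copy *silent* if, in each of the $m$ cascades, the source lies outside it and adding its optional edge changes no distance from its root. Silence does not depend on the coins, and flipping the coin of a silent copy leaves the data unchanged. If a silent copy exists with probability tending to one, every estimator therefore succeeds with probability at most $1/2+o(1)$.

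Suppose that $\theta\le\bar\theta$ for some $\bar\theta\in(0,2/3]$, and let $m\le(\log n)/(4\bar\theta)$. At least $k-m$ copies contain no source. Each of them is silent independently, with probability $(1-\theta)^m\ge e^{-2\bar\theta m}\ge n^{-1/2}$. Hence, for large $n$,
$$m^\star\ge\frac{\log n}{4\bar\theta}.\tag{14}$$

Our first gadget is a root with two leaves, and $e$ joins the leaves. The edge $e$ has no effect when its delay is the largest of the three. So $\theta\le2/3$, and (14) gives $m^\star=\Omega(\log n)$.

If $t_+\le2t_-$, the same gadget has $\theta=0$, so every copy without a source is silent. For $m\le(n\log n)/6$, the expected number of such copies is $k(1-3/n)^m=\Omega(\sqrt n)$. Their indicators are negatively correlated, so by Chebyshev's inequality one exists with probability tending to one. This completes part 1.

Finally, suppose that $t_->0$. Take a root, two vertices $u,v$, and $\Delta-1$ further vertices adjacent to all three, and let $e=uv$. All degrees in the resulting graph are at most $\Delta$. A path from the root that uses $e$ has length at least $3t_-$. So $e$ has no effect if both $u$ and $v$ are joined to the root by a two-edge path with both delays at most $1.4\,t_-$. Therefore
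$$\theta\le2\bigl(1-F(1.4\,t_-)^2\bigr)^{\Delta-1},$$
and (14) gives $c_\Delta=e^{\Omega(\Delta)}$. ∎

## 6 Proofs of Section 3

### 6.1 Proof of Proposition 5

Let $D_w$ be the distance from $u$ to $w$, and set $Y_u=\infty$. For $s\in[0,\infty]$, define
$$T^s_w:=Y_w\wedge(s+D_w).$$
The actual cascade is $T^S$. We write $\Psi(s,T)$ to display the cascade on which $\Psi$ is evaluated.

Let $\mathcal G$ be generated by the source and all delays except those into $u$. Then $Y$ and $D$ are $\mathcal G$-measurable. For $o\ne u$, applying (3) to $u$ gives
$$\mathbb E\Bigl[\int\Psi(s,T^S)\,A_u(ds)\Bigm|\mathcal G\Bigr]=\int\mathbb E\bigl[\Psi(s,T^S)\mid\mathcal G,\,S>s\bigr]\,e^{-\Lambda(s)}\,d\Lambda(s)=\mathbb E\bigl[\Psi(S,T^{S'})\mid\mathcal G\bigr].$$
The last equality holds because $S$ has law $e^{-\Lambda}d\Lambda$ on finite times, and $S'$ given $S=s$ has the law of $S$ given $S>s$. We obtain the following form of Mecke's formula:
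$$\mathbb E\,I_u(\Psi)=\mathbb E\bigl[\Psi(S,T^S)-\Psi(S,T^{S'})\bigr].\tag{15}$$
For $\Psi=\mathrm{obs}_y$ or $\chi_{w,r,y}$, this also holds when $o=u$. In that case $A_u=0$ and $T^{S'}\equiv\infty$, so $\Psi(S,T^{S'})=0$. For these two functions, both terms on the right of (15) vanish unless $\Theta>0$, which we now assume.

Let $\mathcal H$ be generated by $o$, $S$, $S'$ and the delays in $G-u$. The variables $\delta$, $\Theta$ and $\kappa$ are $\mathcal H$-measurable, and the delays out of $u$ are independent of $\mathcal H$.

*(1) Direct effect.* Since $S<T_v^S\le T_v^{S'}$,
$$\mathrm{obs}_y(S,T^S)-\mathrm{obs}_y(S,T^{S'})=\mathbf 1\{T_v^S\le S+y<T_v^{S'}\}=\mathbf 1\{\Theta>y,\ y-\delta<D_v\le y\}.$$
The condition on $D_v$ holds if $\omega_{uv}\in(y-\delta,y]$ and all other delays out of $u$ exceed $Q$. Given $\mathcal H$, this has probability at least $(F(y)-F(y-\delta))(1-\Delta q)$. Since $\Delta q\le1/2$, the claim follows from (15).

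*(2) Indirect effects.* Put $\ell:=y\wedge\Theta$. We first show that
$$\chi_{w,r,y}(S,T^S)-\chi_{w,r,y}(S,T^{S'})\le\mathbf 1\{\ell-\delta<D_w+r\le\ell\}.\tag{16}$$
Suppose that the left-hand side equals $1$. Since $T^S\le T^{S'}$ coordinatewise, we must have
$$T_w^S+r\le S+(\ell\wedge D_v)\qquad\text{and}\qquad T_w^{S'}+r>S+\bigl(\ell\wedge(\delta+D_v)\bigr).$$
In particular $T_w^S<T_w^{S'}\le Y_w$, so $T_w^S=S+D_w$. The first inequality then gives $D_w+r\le\ell\wedge D_v$. This proves (16) if $\delta=\infty$.

If $\delta<\infty$, the second inequality and $T_w^{S'}\le S+\delta+D_w$ give
$$\delta+D_w+r>\ell\wedge(\delta+D_v).$$
The left-hand side is at most $\delta+D_v$, so it exceeds $\ell$. This proves (16).

The right-hand side of (16) vanishes for $r>Q$, which settles the case $w=u$. For $w\ne u$, let $d'$ denote distances in $G-u$, so that $D_w=\min_{x\in N(u)}(\omega_{ux}+d'(x,w))$. The event in (16) requires, for some $x\in N(u)$, that
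$$\omega_{ux}\in(t-\delta,t],\qquad\text{where }t=\ell-r-d'(x,w)\le Q\wedge\Theta.$$
For each $x$, this has conditional probability at most $\kappa\mathbf 1\{d'(x,w)\le Q\}$ given $\mathcal H$. We may therefore take
$$\lambda_w:=\sum_{x\in N(u)}\mathbb E\bigl[\kappa\,\mathbf 1\{d'(x,w)\le Q\}\bigr].$$
Counting paths whose delays are all at most $Q$ gives
$$\sum_{w\ne x}\mathbb P(d'(x,w)\le Q)\le\sum_{j\ge1}(\Delta q)^j\le2\Delta q .$$
Since $\kappa\le q$, we conclude that $\sum_{w\ne u}\lambda_w\le\Delta(\mathbb E\kappa+2\Delta q^2)$. ∎

### 6.2 Proof of Lemma 6

*(1)* For every $t\le Q\wedge\Theta$, continuity of $F$ gives
$$\int_0^Q(F(y)-F(y-\delta))\mathbf 1\{\Theta>y\}\,dF(y)\ge\int_{(t-\delta,t)}(F(y)-F(t-\delta))\,dF(y)=\tfrac12\bigl(F(t)-F(t-\delta)\bigr)^2 .$$
Taking the supremum over $t$ and then expectations yields $\mathbb E\kappa^2\le2\int_0^Q\Gamma_{uv}\,dF\le2q\Gamma^*_{uv}$.

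*(2)* Let $s_0:=\min_{x\in N(u)}Y_x$, and define
$$\mathcal A:=\{s_0<\infty,\ Y_v>s_0+2Q\}.$$
This event is determined by $Y$ and is disjoint from $\{o=u\}$. Suppose that $o\ne u$, that $u$ infects $v$, and that $\omega_{uv}$ and all delays into $u$ exceed $Q$. Then $Y_v\ge T_v>s_0+2Q$, so $\mathcal A$ occurs. Consequently,
$$\mathbb P(o=u)+\mathbb P(\mathcal A)\ge\pi_{u\to v}-(\Delta+1)q\ge\pi/4 .$$

Choose $Q'\in[0,Q]$ with $F(Q')=q/2$. On $\mathcal A$,
$$\mathbb P(S\le s_0+Q',\ S'>s_0+Q\mid Y)=\Lambda(s_0+Q')\,e^{-\Lambda(s_0+Q)}\ge\frac q2\,e^{-\Delta H(Q)}\ge\frac q4 .$$
When this event occurs as well, $\Theta>Q$ and $Q-\delta<Q'$. The integrand defining $\Gamma_{uv}(Q)$ is then at least $q/2$. On $\{o=u\}$, we have $\delta=\Theta=\infty$ and the integrand equals $q$. Thus $\Gamma_{uv}(Q)\ge(q^2/8)(\pi/4)$.

*(3)* We have $\Gamma_{uv}(Q)\ge q\,\mathbb P(\mathcal B_{uv})$, where $\mathcal B_{uv}:=\{\delta>Q,\ \Theta>Q\}$. If $o\in\{u,v\}$, one of the events $\mathcal B_{uv}$, $\mathcal B_{vu}$ is certain.

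Otherwise, let $Z$ denote the distances from $o$ in $G-\{u,v\}$, and set
$$M_u(t):=\sum_{x\in N(u)\setminus\{v\}}H(t-Z_x).$$
Define $M_v$ symmetrically, and let $M:=M_u+M_v$. Applying (3) in $G-u$ shows that $\mathbb P(Y_v>t\mid Z)=e^{-M_v(t)}$ and that $\Lambda=M_u$ up to time $Y_v$. Hence
$$\mathbb P(\mathcal B_{uv}\mid Z)=\mathbb E\Bigl[\int\mathbf 1\{Y_v>t+Q\}\,e^{-\Lambda(t+Q)}\,d\Lambda(t)\Bigm|Z\Bigr]=\int e^{-M(t+Q)}\,dM_u(t).$$
Adding the symmetric identity gives
$$\mathbb P(\mathcal B_{uv}\mid Z)+\mathbb P(\mathcal B_{vu}\mid Z)=\int e^{-M(t+Q)}\,dM(t).$$

If $H(r)\le1/K$, then (1) implies
$$H(r+Q)\le H(2\max\{r,Q\})\le KH(r)+KH(Q)+\frac1{8\Delta}\le KH(r)+\frac1{4\Delta}.$$
The function $M$ is a sum of at most $2\Delta$ shifts of $H$. So $M(t+Q)\le KM(t)+1/2$ whenever $M(t)\le1/K$. Moreover, $M$ increases continuously from $0$ to $\infty$, because $G$ is connected and $F(\infty)=1$. The last integral is therefore at least
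$$\int_0^{1/K}e^{-K\xi-1/2}\,d\xi=\frac{e^{-1/2}(1-e^{-1})}{K}\ge\frac1{3K}.\qquad ∎$$

## A Deferred Proofs from Section 4

By (2), we have $e^{-L}=\varepsilon^3$ and $\Delta\le e^{L/3}$.

### A.1 Proof of Lemma 7

Fix $v$. For $x\in N(v)$, let $X_x:=H(T_v-T_x)$, so that $\sum_xX_x=A_v(\infty)$. Define
$$\phi(\xi):=\sum_{x\in N(v)}\mathbb P(X_x\ge\xi).$$
By Lemma 4, $\int_0^\infty\phi\le1$.

Condition on the source and on all delays except $\omega_{xv}$. There is then a threshold $\rho\in[0,\infty]$ such that, almost surely, $x$ infects $v$ exactly when $\omega_{xv}<\rho$, and $X_x=H(\omega_{xv}\wedge\rho)$. For almost every $\xi>0$, the quantity $e^{-\xi}\mathbf 1\{\xi<H(\rho)\}$ equals both the conditional probability of $\{X_x\ge\xi\}$ and the conditional density of $H(\omega_{xv})$ on the event that $x$ infects $v$.

These events are disjoint for different $x$, and on each of them $\omega_{xv}=T_v-T_x$. Hence, for any interval $J\subseteq[0,\infty)$, each cascade of the first batch contributes a point of $H(\mathcal R)\cap J$ with probability at least $\int_J\phi$.

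Let $\eta:=\varepsilon^2/(10L)$. Cut $[0,\infty)$ into consecutive intervals on which $\phi$ has integral $\eta/2$, followed by a remainder with smaller integral. Except with probability $(2/\eta)e^{-m\eta/2}\le1/(4n^2)$, each of the former intervals meets $H(\mathcal R)$. On this event, every interval $J$ that avoids $H(\mathcal R)$ satisfies $\int_J\phi\le\eta$.

For $r\le T_v-T_x$, the open interval $(\widetilde H(r),H(r)\wedge L)$ avoids $H(\mathcal R)$, and $\phi\ge\phi(X_x)$ on it. Therefore
$$\zeta_{xv}\le\min\{L,\ \eta/\phi(X_x)\}+(X_x-L)_+ .$$
The set $\{\xi\ge0:\phi(\xi)\le t\}$ is a half-line, so the definition of $\phi$ gives $\sum_x\mathbb P(\phi(X_x)\le t)\le t\wedge\Delta$. Also, $\sum_x(X_x-L)_+\le(A_v(\infty)-L)_+$. It follows that
$$\mathbb E\zeta_v\le\int_0^L\Bigl(\frac\eta s\wedge\Delta\Bigr)ds+e^{-L}=\eta\Bigl(1+\log\frac{\Delta L}\eta\Bigr)+\varepsilon^3\le5L\eta+\varepsilon^3\le\varepsilon^2 .$$
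A union bound over $v$ completes the proof. ∎

### A.2 Proof of Lemma 8

Let $k(z):=\widetilde H(z)+1/\Delta$. Since $\widetilde H$ is right-continuous and bounded by $L$,
$$\sum_{x\in N(u)}\int\frac{d\widetilde H}{k}\le\Delta\log(1+\Delta L)\le\Delta L .$$

Write $X_x:=H(T_u-T_x)$ and $A:=A_u(\infty)=\sum_xX_x$. In a given cascade, the values $z\ge0$ for which the event defining $p_x(z)$ occurs form an interval $J_x$ of length at most $2Q$. On this interval, $H\le X_x\le A$ and $k\le(X_x\wedge L)+1/\Delta$.

Since $dH=e^H\,dF$ and $Q$ is admissible, $H\wedge L$ increases by at most $2he^{A\wedge L}$ on $J_x$. The $d\widetilde H$-mass of $J_x$ is thus at most $2he^{A\wedge L}+\zeta_{xu}$. Summing over $x$ gives
$$\sum_{x\in N(u)}\int p_x\,k\,d\widetilde H\le2h\,\mathbb E\bigl[(A+1)e^{A\wedge L}\bigr]+(L+1)\,\mathbb E\zeta_u\le5hL^2 .$$
Here we used $\mathbb E\zeta_u\le\varepsilon^2\le h$ and, from Lemma 4,
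$$\mathbb E[(A+1)e^{A\wedge L}]\le L^2/2+2L+2\le2L^2.$$

By the Cauchy–Schwarz inequality, $\sum_x\int\sqrt{p_x}\,d\widetilde H\le\sqrt{5\Delta hL^3}$. The remaining term is at most $3\varepsilon\Delta L\le3\sqrt{\Delta hL^3}$, because $\varepsilon\Delta\le1\le\Delta h$. The sum of the two is at most $B$. ∎

### A.3 Proof of Lemma 9

We condition on the first batch and use a standard bracketing argument. Let $\eta:=c_1\varepsilon^2$ for a small absolute constant $c_1$ fixed at the end. Taking $c_0\le c_1$ ensures that $e^{-L}\le\eta$.

Fix $x$, $x'$, $\mu$ and the type of half-open interval; there are at most $4n^3$ choices. The corresponding functions have the form
$$f=U_{z_0}\,(\Phi_{z_2}-\Phi_{z_1}),\qquad z_1\le z_2.$$
Here $U_z$ is an indicator that is nonincreasing in $z$, and $\Phi_z$ is the $\mu$-mass of the closed or open half-line ending at $T_x+z$. Both are set to zero if $T_x=\infty$.

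*Truncation.* Replacing $\Phi$ by $\Phi\wedge L$ has no effect if $\mu$ is a unit mass. If $\mu=\widetilde A_w$, it changes $f$ by at most $R_w:=(A_w(\infty)-L)_+$. Lemma 4 gives $\mathbb ER_w\le\eta$ and $\mathbb Ee^{R_w/2}\le1+\eta$. By Markov's inequality, $\widehat{\mathbb E}R_w\le4\eta$ for all $w$, except with probability $ne^{-m\eta}$.

*Brackets.* Let $(\psi_z)$ be a family of $[0,L]$-valued functions that is pointwise monotone in $z$. Group the indices according to $\lfloor\mathbb E\psi_z/\eta\rfloor$, and take the pointwise infimum and supremum in each group. This gives at most $L/\eta+1$ pairs $\psi^-\le\psi^+$ that enclose the family and satisfy $\mathbb E(\psi^+-\psi^-)\le\eta$.

Apply this to the families $LU_z$ and $\Phi_z\wedge L$. Each truncated $f$ then lies between two $[0,L]$-valued functions
$$U^-(\Phi_2^--\Phi_1^+)_+\qquad\text{and}\qquad U^+(\Phi_2^+-\Phi_1^-)_+,$$
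whose means differ by at most $3\eta$. In total, there are at most $4n^3(L/\eta+1)^3$ such pairs.

*Concentration.* For any $[0,L]$-valued $\psi$, Bernstein's inequality gives
$$|\widehat{\mathbb E}\psi-\mathbb E\psi|\le\sqrt{\eta\,\mathbb E\psi}+\eta$$
except with probability $2e^{-m\eta/(2L)}$. By (4), this holds for all the enclosing functions, together with the truncation bound, with probability at least $1-1/(4n)$. On that event,
$$|\widehat{\mathbb E}f-\mathbb Ef|\le C\bigl(\sqrt{\eta\,\mathbb Ef}+\eta\bigr)\qquad\text{for all }f\in\mathcal F .$$
If $\mathbb Ef\ge\eta$, divide by $\sqrt{\mathbb Ef}$. Otherwise, use $|\sqrt s-\sqrt t|\le\sqrt{|s-t|}$. In both cases, $\bigl|\sqrt{\widehat{\mathbb E}f}-\sqrt{\mathbb Ef}\bigr|\le C\sqrt\eta$, which is at most $\varepsilon$ for $c_1$ small enough. ∎
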